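\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bi}{\mathbf i}
\newcommand{\bF}{\mathbf F}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\ve}{\varepsilon}
\newcommand{\IC}{\operatorname{IC}}
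\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The Fourier transform for special linear groups]{The Fourier transform of nilpotent orbital complexes: special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Fourier transform of every nilpotent orbital complex for the symmetric pair $(SL_n,SO_n)$ and for the gradings of $\mathfrak{sl}_n$ given by inner automorphisms of any finite order. All central characters are allowed. This makes the generalized Springer correspondence explicit for all symmetric pairs of $SL_n$.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{VX} Vilonen and Xue classified the character sheaves for the symmetric pairs $(SL_n,S(GL_p\times GL_q))$. The pair $(SL_n,SO_n)$ had been treated by Chen, Vilonen and Xue \cite{CVX}. In both papers the list of character sheaves is shown to be complete by counting, which does not say which character sheaf belongs to a given orbit and local system. In this paper we determine this correspondence, as Lusztig and Spaltenstein \cite{LS} did in the ungraded setting. In the inner case the automorphism may have any order. For the remaining pair $(SL_{2n},Sp_{2n})$ the correspondence is known \cite{G2,H}.

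Let $\theta$ be an automorphism of $G=SL_n$ of order $m\ge2$, let $K=(G^\theta)^0$, and let $\fg=\bigoplus_{i\in\bZ/m}\fg_i$ be the resulting grading. A \emph{nilpotent orbital complex} is a sheaf $\IC(\cO,\cE)$, with $\cO\subset\fg_1$ a nilpotent $K$-orbit and $\cE$ an irreducible $K$-equivariant local system. Its Fourier transform $\fF\IC(\cO,\cE)$ on $\fg_{-1}=\fg_1^*$ is called a \emph{character sheaf}.

\begin{thm}\label{intro}
\begin{enumerate}
\item Let $\theta$ be inner, and fix a central character $\xi$ of order $a$. Write a multisegment with lengths divisible by $a$ as the sum of its aperiodic part $\bn$ and its periodic part $\bp(\bt)$, where $\bt$ is a $\gcd(a,m)$-tuple of partitions of total size $l$. Then
\[
\fF\IC(\cO^+_{\bn+\bp(\bt)},\cE_\xi)=\IC(Y_{l,\bn^\sharp},L_{\bt^t}).
\]
Here $\sharp$ is the Zelevinsky involution at a root of unity of order $m/\gcd(a,m)$, applied after contracting the segments by the factor $a$.
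\item Let $(G,K)=(SL_n,SO_n)$. Let $\alpha,\beta,\gamma$ be partitions with $|\alpha|+|\beta|+2|\gamma|=n$, where $\alpha$ and $\beta$ have distinct parts. Put
\begin{equation}\label{rule}
\lambda^t=\alpha\cup\beta\cup\gamma\cup\gamma,\qquad
\ve_i=\prod_{r\in\alpha,\ r\ge i}(-1)^{n-r}\prod_{r\in\beta,\ r\ge i}(-1)^{n-r+1}.
\end{equation}
Every pair consisting of an $O_n$-orbit and an irreducible equivariant local system is of the form $(\cO_\lambda,\cE_\ve)$ for a unique triple, and
\[
\fF\IC(\cO_\lambda,\cE_\ve)=\IC(Y_{|\gamma|},L_\gamma\boxtimes D_{\alpha,\beta}).
\]
On restriction to $SO_n$ both sides stay simple unless $\alpha=\beta$. In that case each has two summands, and these are matched in Theorem~\ref{halves}.
\end{enumerate}
\end{thm}

The notation is set up in Sections~\ref{prelim} and~\ref{statements}. The local systems $L_{\bt}$ come from the group $G(\gcd(a,m),1,l)$, and the $D_{\alpha,\beta}$ from Hecke algebras of symmetric groups at $q=-1$.

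For the trivial central character, the character sheaves in (1) were described by Lusztig \cite{L3}; see also Hennecart \cite{He}, and Ma \cite{Ma} for the completely periodic orbits. The transform of the aperiodic orbits is then given by \cite{L1,L2,LTV}, and we use this result. For general $a$, Xue \cite{X} obtained the list of character sheaves, subject to a conjecture on those with nilpotent support when $m\nmid a$; on such sheaves see also \cite{Li}. Part (1) includes a proof of that conjecture. The splitting of a multisegment into $\bn$ and $\bt$ is used for counting in \cite[\S6.3]{VX} and \cite[\S4]{X}. The cuspidal character sheaves for general gradings are studied in \cite{LTVX,LVX}.

For the split pair, the orbits of order two were treated in \cite{CVX1}, and matchings for orbits of order three were conjectured in \cite{CVX2}. A conjectural refinement of the bijection for general orbits is proposed in \cite[\S7]{CVX}, and the idea of reading the parameters off the columns of $\lambda$ should be credited to that paper. Shoji and Yang \cite{SY} determined the induction series on the side of the orbits. We do not treat outer automorphisms of order greater than two.

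Both parts are proved by establishing an inequality between two bijections; compare \cite{EM}. For (1) we use Euler characteristics to compare an arbitrary central character with the trivial one on a shorter cyclic quiver. For (2) we apply the nearby cycle method of \cite{G1,G2,GVX} to semisimple orbits which are not regular. The classification theorems of \cite{CVX,VX,X} are not assumed.

Here is the plan. Section~\ref{prelim} fixes notation. Section~\ref{euler} contains the comparison of Euler characteristics, and Section~\ref{nearby} the nearby cycle construction. The main theorems are stated in Section~\ref{statements} and proved in Sections~\ref{proof-inner} and~\ref{proof-split}. Appendix~\ref{morse} supplies the Morse theory.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}
Varieties and coefficients are complex, and $\bi=\sqrt{-1}$. The functor $\fF$ is the Fourier--Sato transform for the form $\langle x,y\rangle=\tr(xy)$, shifted so as to preserve perversity. It commutes up to shift with parabolic induction and restriction, and these preserve nilpotent support; see \cite[\S1]{LTVX}. We say that a simple perverse sheaf \emph{occurs} in a complex if it has non-zero coefficient in the class of the complex in the Grothendieck group.

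For nilpotent orbits we write $\cO'<\cO$ if the Jordan type of $\cO'$ is strictly smaller than that of $\cO$ in the dominance order. This holds when $\cO'$ lies in the boundary of $\cO$. We order the labels of orbits, and pairs $(\cO,\cE)$, in the same way; the sign $\le$ means ``$<$ or equal''. We repeatedly use the following observation:
\begin{equation}\label{principle}
\text{an injective self-map $\pi$ of a finite poset with $\pi(t)\le t$ for all $t$ is the identity.}
\end{equation}
The irreducible representations of $S_l$ are denoted by $L_\tau$, with $L_{(l)}$ trivial. Thus $L_\tau$ is a summand of the permutation representation on $S_l/\prod S_{\tau_j}$.

\subsection{Inner gradings}
Let $V=\bigoplus_{i\in\bZ/m}V_i$ have dimension $n$ and put $G_V=\prod GL(V_i)$. An inner grading has the form
\[
\fg_{\pm1}=\{x\mid xV_i\subset V_{i\pm1}\},\qquad K=\ker(\det:G_V\to\bC^*).
\]
We view points of $\fg_{\pm1}$ as graded modules of sign $\pm$. As an auxiliary case we allow $m=1$, with $\fg_{\pm1}=\mathfrak{gl}(V)$.

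An \emph{$m$-segment} $[i,j]$ is an interval of integers, up to translation by $m\bZ$. It defines a module of each sign, with basis $v_i,\dots,v_j$, where $v_k$ has degree $k$ and is sent to $v_{k\pm1}$. The nilpotent orbits $\cO^\pm_\bm\subset\fg_{\pm1}$ are labelled by \emph{multisegments}, that is, sums of segments. For a monic polynomial $F(u)$ let $M(F)=\bC[y]/(F(y^m))$, with $y^k$ in degree $-1-k$. The monomial basis makes $M(F)$ a point of $\fg_{-1}$. The indecomposable modules of sign $-$ are the segments and the modules $J(z,k)=M((u-z)^k)$, $z\in\bC^*$. All of them are uniserial.

Let $\cK_\xi$ be the rank one local system on $\bC^*$ with monodromy $\xi$. A perverse sheaf $A$ is \emph{$\xi$-equivariant} if its pull-back under the action of $G_V$ is $\det^*\cK_\xi\boxtimes A$. The $K$-equivariant perverse sheaves decompose according to $\xi\in\mu_n$, and this is the decomposition by central characters. We fix $\xi$, of order $a$, and put
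\[
d=\gcd(a,m),\qquad e=m/d,\qquad b=a/d.
\]
Complexes are taken equivariant under $\{(g,t)\in G_V\times\bC^*\mid\det g=t^a\}$, with the corresponding character of $\mu_a$. Induction and restriction make sense for them as $V$ varies. We write $A*B$ for the induction of $A\boxtimes B$, with $A$ placed on the submodule, and $\Res$ for restriction.

Stabilizers in $G_V$ are connected. The image of their fundamental group under $\det$ is generated by the dimensions of the indecomposable summands. So an orbit carries a non-zero $\xi$-equivariant local system exactly when all these dimensions are divisible by $a$. We then call the orbit, or the module, \emph{admissible}. It carries a unique irreducible such local system $\cE_\xi$, of rank one. All $\xi$-equivariant complexes vanish at non-admissible points. For admissible $\bm$ put
\[
A_\bm=\IC(\cO^+_\bm,\cE_\xi),\qquad B_\bm=\IC(\cO^-_\bm,\cE_\xi).
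\]

\subsection{Multisegments}\label{multi}
For a partition $\tau$ consider the $e$-multisegment $\bp(\tau)=\sum_j\sum_{i\in\bZ/e}[i,i+\tau_j-1]$. An $e$-multisegment is \emph{aperiodic} if it does not contain all $e$ translates of any segment. Each $e$-multisegment is uniquely a sum of an aperiodic one and some $\bp(\tau)$.

Let $e\ge2$. The socle of $[i,j]$ is $j$ for the sign $+$ and $i$ for the sign $-$. For an $e$-multisegment let $N^\pm(\ell,j)$ be the number of its segments of length $\ell$ and socle $j\in\bZ/e$. Let $k\ge1$ be the least index which minimizes
\[
\sum_{\ell\ge k}\bigl(N^\pm(\ell,j\mp1)-N^\pm(\ell,j)\bigr).
\]
The operator $\tilde f_j^\pm$ extends a segment of length $k-1$ and socle $j\mp1$ to one of length $k$ and socle $j$. For $k=1$ it creates a new segment.

\begin{thm}[{\cite[\S\S5, 10]{L1}, \cite[Theorem 5.9]{L2}, \cite[Theorem 4.1]{LTV}}]\label{known}
Consider the $\bZ/e$-graded case with $e\ge2$ and constant coefficients. The rule
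\[
(\tilde f^+_{j_1}\cdots\tilde f^+_{j_r}\emptyset)^\sharp=\tilde f^-_{j_1}\cdots\tilde f^-_{j_r}\emptyset
\]
defines a permutation $\sharp$ of the aperiodic multisegments. For aperiodic $\bn$ the class of $\IC(\cO^\pm_\bn)$ is a linear combination of classes of complexes induced from one-dimensional spaces, and $\fF\IC(\cO^+_\bn)=\IC(\cO^-_{\bn^\sharp})$.
\end{thm}

In other words, these sheaves form the canonical basis for either orientation, $\fF$ identifies the two realizations, and the $\tilde f_j^\pm$ are the crystal operators. For $e=1$ only $\emptyset$ is aperiodic, and we put $\emptyset^\sharp=\emptyset$.

For $0\le c<d$ define an additive map $\iota_c$ from $\bZ/e$-graded modules to $\bZ/m$-graded modules, on isomorphism classes, by
\[
\iota_c[i,j]=[c+ai,\ c+aj+a-1],\qquad \iota_cJ(z,k)=J(z,bk).
\]
The segments in the image of $\iota_c$ are the admissible ones whose left end is $\equiv c$ modulo $d$. Hence each admissible multisegment is uniquely
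\[
\bm=\bn+\bp(\bt),\qquad \bn=\sum_c\iota_c(\bn^c),\quad \bp(\bt)=\sum_c\iota_c\bp(\tau^c),
\]
with the $\bn^c$ aperiodic and $\bt=(\tau^0,\dots,\tau^{d-1})$. We call such an $\bn$ \emph{$a$-aperiodic}. Equivalently, $\bn$ is admissible and does not contain all translates by $d\bZ$ of any segment. We put $\bn^\sharp=\sum_c\iota_c((\bn^c)^\sharp)$.

\subsection{The split pair}\label{splitprelim}
Here we use the group $O_n$ and the space $\fp=\fg_1\oplus\bC$ of all symmetric matrices. This only replaces each character sheaf by its pull-back to $\fp$. The nilpotent orbits are the $\cO_\lambda$, for partitions $\lambda$ of $n$. An element $x\in\cO_\lambda$ is an orthogonal sum of Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$. Let $\kappa_i$ act as $-1$ on the $i$-th block and as $1$ on the others. The $\kappa_i$ generate the component group of the stabilizer. The irreducible equivariant local systems $\cE_\ve$ are given by $\kappa_i\mapsto\ve_i=\pm1$, where $\ve_i=\ve_{i+1}$ if $\lambda_i=\lambda_{i+1}$, and $\ve_i=1$ if $\lambda_i=0$.

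Let $\mu=(\mu_1,\dots,\mu_p)$ be a rearrangement of $\lambda^t$. We say that $x$ \emph{lowers} a flag $F$ of type $\mu$ if $\dim F_j/F_{j-1}=\mu_j$ and $xF_j\subset F_{j-1}$. As is well known, the variety of pairs $(x,F)$, $x\in\mathfrak{gl}_n$, is a resolution of the closure of the $GL_n$-orbit of type $\lambda$. This gives:

\begin{lemma}\label{flag}
If $x$ lowers a flag of type $\mu$, its Jordan type is at most $\lambda$. If the type is $\lambda$, there is exactly one such flag. It is a direct sum of flags in the Jordan blocks, and the $i$-th block contributes one dimension to $F_j/F_{j-1}$ if $i\le\mu_j$ and none otherwise.
\end{lemma}

Let $\fa\subset\fp$ be the diagonal matrices. Let $I=\langle t_1,\dots,t_n\rangle$ be the diagonal subgroup of $O_n$, where $t_i$ changes the sign of the $i$-th coordinate. Take a base point $y^0\in\fa$ with real, strictly decreasing entries. Then $\pi_1^{O_n}(\fp^{rs})=I\rtimes B_n$, where the generator $\sigma_i$ of the braid group is the half twist in $\fa^{rs}$ closed up by a permutation matrix. We consider modules on which
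\begin{equation}\label{relation}
\sigma_i+\sigma_i^{-1}=t_i+t_{i+1}\qquad(1\le i<n).
\end{equation}
For such a module $\cM$, let $\cM_r$ be the subspace where $t_i=1$ for $i\le r$ and $t_i=-1$ for $i>r$. Let $\cH_r$ be the quotient of $\bC[B_r]$ in which the generators satisfy $(T_i-1)^2=0$. The elements $T_i=\sigma_it_i$, $i\neq r$, make $\cM_r$ a module over $\cH_r\otimes\cH_{n-r}$.

The functor $\cM\mapsto(\cM_r)_{0\le r\le n}$ is an equivalence onto the modules over $\bigoplus_r\cH_r\otimes\cH_{n-r}$. Indeed, an $I\rtimes B_n$-module is induced from the actions on the $\cM_r$ of the preimages $B_{r,n-r}$ of $S_r\times S_{n-r}$. Up to conjugation, \eqref{relation} says that $(T_i-1)^2=0$ for $i\ne r$ and $\sigma_r^2=-1$ on $\cM_r$. The element $\sigma_r^2$ normally generates the kernel of $B_{r,n-r}\to B_r\times B_{n-r}$, and its sign is accounted for by the parity of the linking number of the two groups of strands.

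By \cite{DJ} the simple $\cH_r$-modules $D^\alpha$ are labelled by the partitions of $r$ into distinct parts. The module $D^\alpha$ is a composition factor of the module $M^\alpha$ induced from the one-dimensional module of $\bigotimes\cH_{\alpha_j}$. We write $D_{\alpha,\beta}$ for the simple module satisfying \eqref{relation} which corresponds to $D^\alpha\boxtimes D^\beta$. Its restriction to $\pi_1^{SO_n}(\fp^{rs})$ is the module $V_{\alpha,\beta}$ of \cite{CVX}.

\section{Euler characteristics}\label{euler}

This section concerns inner gradings. We use the Hall algebra of constructible functions, as in \cite{L1}.

Let $\bF_m^+$ be the space of $\mathbb Q$-valued functions on isomorphism classes of nilpotent modules of sign $+$, supported in finitely many dimensions. Define $\bF_m^-$ likewise, using all modules of sign $-$. For indecomposable $M_k$ put
\begin{equation}\label{product}
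(f*g)\Bigl(\bigoplus M_k\Bigr)=\sum_{N_k\subset M_k}f\Bigl(\bigoplus N_k\Bigr)\,g\Bigl(\bigoplus M_k/N_k\Bigr).
\end{equation}
For constructible functions this is the Euler integral over the variety of submodules, since the $\bigoplus N_k$ are the fixed points of the torus which scales the summands. Write $\chi_A$ for the function given by the Euler characteristics of the stalks of $A$. Then
\begin{equation}\label{chi}
\chi_{A*B}=\pm\chi_A*\chi_B,\qquad \chi_{\Res A}(M',M'')=\pm\chi_A(M'\oplus M'').
\end{equation}
The second formula follows by localization on the space of extensions. In both formulas the sign depends only on the dimension vectors.

We have $\chi_{A_\bm}=\pm1_\bm+\text{lower terms}$, and the same for $B_\bm$. So the class of a $\xi$-equivariant complex $C$ with nilpotent support is determined by $\chi_C$. Moreover, the maximal labels which occur in $C$ are the maximal elements of the support of $\chi_C$. If all segments of $\bm$ have length $a$, there are no lower admissible terms, and $\chi_{A_\bm}=\pm1_\bm$.

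\begin{lemma}\label{restr}
The sheaf $A_{\bm'}\boxtimes A_{\bm''}$ occurs in $\Res A_{\bm'+\bm''}$.
\end{lemma}
\begin{proof}
By \eqref{chi}, the pair $(\bm',\bm'')$ is maximal, for the product order, in the support of the function of the restriction.
\end{proof}

The \emph{layers} $\bm_1,\dots,\bm_r$ of an admissible $\bm$ are the types of $x\in\cO^+_\bm$ on the spaces $\ker x^{aj}/\ker x^{a(j-1)}$. They consist of segments of length $a$, and they determine $\bm$. For $a=1$ the next lemma is the usual triangularity for socle filtrations; see \cite{S}.

\begin{lemma}\label{layers}
We have $1_{\bm_1}*\dots*1_{\bm_r}=1_\bm+\text{lower terms}$.
\end{lemma}
\begin{proof}
Let $x'$ have an invariant flag $F$ with subquotients $\bm_j$, contributing to \eqref{product}. Then $x'$ is admissible and $F_j\subset\ker x'^{aj}$. So its Jordan type is at most that of $\bm$. In case of equality $F_j=\ker x'^{aj}$ for all $j$, and $x'\in\cO^+_\bm$.
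\end{proof}

For a conic constructible function $f$ put
\[
\hat f(y)=\int_{\langle x,y\rangle=0}f\,d\chi-\int_{\langle x,y\rangle=1}f\,d\chi.
\]
Then $\chi_{\fF A}=\pm\widehat{\chi_A}$, and $\hat1_E=1_{E^\perp}$ for a linear subspace $E$. As for sheaves, the transform commutes with induction. Thus $f\mapsto\hat f$ is an algebra homomorphism $\bF^+_m\to\bF^-_m$.

\begin{lemma}\label{segment}
Let $[i,j]$ have length $\ell$. Then
\[
\hat1_{[i,j]}=(-1)^{\ell-1}\Bigl(1_{[i,j]}+\sum_{z\in\bC^*}1_{J(z,\ell/m)}\Bigr),
\]
where the sum is omitted if $m\nmid\ell$.
\end{lemma}
\begin{proof}
Consider complete graded flags $F$ with $F_k/F_{k-1}$ in degree $j-k+1$. Let $f_F$ be the characteristic function of the set of $x$ such that $xF_k\subset F_{k-1}$ and the $\ell-1$ maps between consecutive subquotients are non-zero. Then $1_{[i,j]}$ is the integral of $f_F$ over all $F$.

On a line, the transform of $1_{\bC^*}$ is $-1_{\bC^*}$. So $(-1)^{\ell-1}\hat f_F$ is the characteristic function of the set of $y$ such that $yF_k\subset F_{k+1}$ and the maps between consecutive subquotients are non-zero. For such $y$ the flag is determined by $F_1$. Hence $(-1)^{\ell-1}\hat1_{[i,j]}(y)$ is the Euler characteristic of the set of lines in $V_j$ which generate $V$ under $y$.

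If $y$ is decomposable, $\bC^*$ acts on this set without fixed points. If $y$ is indecomposable, the set is empty or is the complement of a hyperplane in $\mathbb P(V_j)$. It is non-empty exactly when $y$ is invertible or of type $[i,j]$.
\end{proof}

Extension by zero along the map $\iota_c$ of \S\ref{multi} gives linear maps $\iota_c:\bF_e^\pm\to\bF_m^\pm$.

\begin{prop}\label{compare}
The maps $\iota_c$ are algebra homomorphisms, and $\prod_c\iota_c1_{\bm^c}=1_{\sum\iota_c\bm^c}$ for $e$-multisegments $\bm^c$. If $f\in\bF^+_e$ is supported in dimension $k$, then
\[
\widehat{\iota_cf}=(-1)^{(a-1)k}\,\iota_c\hat f.
\]
\end{prop}
\begin{proof}
Let $M$ be indecomposable and $N\subset M$. If $N$ and $M/N$ are in the image of $\iota_c$, then so is $M$, and such $N$ correspond bijectively to the submodules of $\iota_c^{-1}M$. If $M$ is a segment and $N$, $M/N$ are non-zero and admissible, then both belong to the same $c$. The first two assertions now follow from \eqref{product}.

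The product of the functions $1_{[i,j]}$ over the segments of a multisegment is a positive multiple of its characteristic function, plus terms with fewer segments. So the $1_{[i,j]}$ generate $\bF_e^+$, and it is enough to check the last formula for them. This is Lemma~\ref{segment}, because $m\mid a\ell$ if and only if $e\mid\ell$, and then $a\ell/m=b\ell/e$.
\end{proof}

\section{Nearby cycles from singular orbits}\label{nearby}

This section concerns the split pair. Let $A$ be an $O_n$-equivariant perverse sheaf on $\fp$ with nilpotent support. The singular support of $\fF A$ consists of pairs $(y,x)$ with $x$ nilpotent and $[x,y]=0$. So $\fF A$ restricts on $\fp^{rs}$ to a shifted local system, which we denote by $\Phi(A)$.

\begin{lemma}\label{hecke}
The module $\Phi(A)$ satisfies \eqref{relation}.
\end{lemma}
\begin{proof}
Take a point of $\fa$ whose only coinciding entries are the $i$-th and the $(i+1)$-st. Near this point its centralizer in $\fp$ is transverse to the orbits. Write the traceless part of the $2\times2$ block as $\left(\begin{smallmatrix}p&q\\q&-p\end{smallmatrix}\right)$, and put $u=p+\bi q$, $v=p-\bi q$.

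The restriction of $\fF A$ to this slice is perverse up to shift. Its singular support lies in the union of the zero section and the conormal bundles of $\{u=0\}$ and $\{v=0\}$. Let $T_u,T_v$ be the two local monodromies. For a perverse sheaf constructible along a normal crossing, $(T_u-1)(T_v-1)$ factors through the vanishing cycles along $\{u=v=0\}$; see \cite{GGM}. These vanish, so the product is zero.

The half twist is the path $u=v=\exp(\pi\bi\theta)$, $0\le\theta\le1$. Composing it with the rotations by $\pm\pi\theta/2$ gives the two meridians. Hence $\{T_u,T_v\}=\{\sigma_it_i,\sigma_it_{i+1}\}$. Finally, $(\sigma_it_i-1)(\sigma_it_{i+1}-1)=\sigma_i^2-\sigma_i(t_i+t_{i+1})+1$.
\end{proof}

Let $\alpha,\beta$ have distinct parts, with $|\alpha|+|\beta|=n$ and $|\alpha|=r$. Let $\mu=(\mu_1,\dots,\mu_p)$ list the parts of $\alpha$, in any order, followed by those of $\beta$. Let $s\in\fa$ be real and weakly decreasing, with eigenvalues $s^{(1)},\dots,s^{(p)}$ of multiplicities $\mu_1,\dots,\mu_p$. Its orbit is $X=O_n/\prod O_{\mu_j}$. Let $\cL$ be the local system on $X$ given by the character
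\[
\rho=\prod_j\det{}_{O_{\mu_j}}^{\,n_j},\qquad
n_j=\begin{cases}n-\mu_j&\text{for the parts of }\alpha,\\ n-\mu_j+1&\text{for the parts of }\beta.\end{cases}
\]
Let $P$ be the nearby cycle sheaf of $\cL[\dim X]$ for the family $cX$, $c\to0$. It is an equivariant perverse sheaf with nilpotent support. Define $(\lambda,\ve)$ by \eqref{rule} with $\gamma=\emptyset$.

\begin{prop}\label{P}
\begin{enumerate}
\item The sheaf $P$ is supported on orbits $\le\cO_\lambda$, and its restriction to $\cO_\lambda$ is a shift of $\cE_\ve$.
\item The module $\Phi(P)$ corresponds to the $\cH_r\otimes\cH_{n-r}$-module $M^\alpha\boxtimes M^\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Consider the triples $(x,c,F)$ with $x\in\mathfrak{gl}_n$, $c\in\bC$, and $F$ a flag of type $\mu$ such that $(x-cs^{(j)})F_j\subset F_{j-1}$. They form a variety which is smooth over $\bC$ and proper over $\mathfrak{gl}_n\times\bC$. Lemma~\ref{flag} gives the assertion on the support.

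Remove the points over $c=0$ with Jordan type smaller than $\lambda$. Each fibre over $\bC$ then maps isomorphically onto a $GL_n$-orbit. So the family embeds in $\mathfrak{gl}_n\times\bC$, and its image is stable under transposition. The fixed locus of a finite group acting fibrewise on a smooth family is again smooth over the base. Hence the $cX$, $c\ne0$, together with $\cO_\lambda$ form a smooth family. The Milnor fibre at $x\in\cO_\lambda$ is a ball, and $P|_{\cO_\lambda}$ has rank one.

For the same reason $\kappa_i$ fixes a point $x_c\in cX$ of this Milnor fibre. It acts on $P_x$ as it does on $\cL_{x_c}$, that is, by $\prod_j\det(\kappa_i|F_j/F_{j-1})^{n_j}$. By continuity we may evaluate this at $c=0$. Lemma~\ref{flag} then gives $\prod_{\mu_j\ge i}(-1)^{n_j}=\ve_i$.

(2) By Lemma~\ref{A}, the stalk of $\Phi(P)$ at $y\in\fa^{rs}$ is the relative homology group of a Lefschetz fibration. Up to a positive scalar, its critical points are the $ws$, $w\in S_n/S_\mu$, and its critical values are the $\langle ws,y\rangle$. So $\Phi(P)$ has rank $n!/\prod\mu_j!$. By the \emph{thimble} of a critical point we mean the one over the horizontal ray going to the right from the critical value. It is defined when this ray meets no other critical value. Put
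\[
U=\{y\in\fa^{rs}\mid\operatorname{Re}y_i>\operatorname{Re}y_j\text{ whenever }s_i>s_j\}.
\]
For $y\in U$ the critical value at $s$ has strictly the largest real part. So the thimble of $s$ spans a rank one local subsystem over $U$, stable under $I\rtimes S_\mu$. Let $v$ be a generator of its stalk at $y^0$.

We claim that $v$ generates $\Phi(P)$. Choose $y'$ real and strictly decreasing such that the numbers $\langle ws,y'\rangle$, $w\in S_n/S_\mu$, are distinct. At $\bi y'$ the thimbles of all the critical points form a basis. Along the path $\bi y'+\theta\,wy'$, $0\le\theta\le1$, the imaginary parts of the critical values do not change. So the thimble of $ws$ is a flat section along this path. The end point lies in $wU$, and there this thimble belongs to the $w$-translate of the rank one subsystem. The claim follows.

The element $t_i$ acts on $v$ by $\rho(t_i)$ times its action on the orientation of the thimble. The latter is $\det(t_i|T_sX)=(-1)^{n-\mu_j}$, where $i$ lies in the $j$-th block. By the choice of the $n_j$ we get $v\in\Phi(P)_r$. If $s_i=s_{i+1}$, then $T_i$ preserves $\bC v$, and so $T_iv=v$ by Lemma~\ref{hecke}. Hence $\Phi(P)$ is a quotient of the module corresponding to $M^\alpha\boxtimes M^\beta$. The two have the same dimension.
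\end{proof}

\section{Character sheaves}\label{statements}

\subsection{Inner gradings}
Let $\Conf_l$ be the space of monic polynomials of degree $l$ with distinct non-zero roots. For admissible $\bn$, let $Y_{l,\bn}\subset\fg_{-1}$ consist of the modules isomorphic to the sum of $\bn$ and $M(f^b)$, for some $f\in\Conf_l$. It is smooth, irreducible and locally closed. The fibres of $Y_{l,\bn}\to\Conf_l$ are admissible orbits. Pull-back along the section $f\mapsto\bn\oplus M(f^b)$ therefore identifies the $\xi$-equivariant local systems on $Y_{l,\bn}$ with the local systems on $\Conf_l$.

For $l=\sum l_j$, let $p:\Conf_{l_1,\dots,l_r}\to\Conf_l$ be the covering given by the factorizations $f=f_1\cdots f_r$ with $\deg f_j=l_j$. Let $\cR_c$ be the pull-back of $\cK_{\xi^{-bc}}$ under $f\mapsto f(0)$. For a $d$-tuple of partitions $\bt$ put $l_c=|\tau^c|$ and
\[
L_{\bt}=p_*\bigl((\cR_0\otimes L_{\tau^0})\boxtimes\dots\boxtimes(\cR_{d-1}\otimes L_{\tau^{d-1}})\bigr).
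\]
As $\xi^{-b}$ has order $d$, these are the distinct irreducible representations of the quotient $G(d,1,l)=\mu_d\wr S_l$ of $\pi_1(\Conf_l)$. We write $\bt^t$ for the tuple of transposed partitions.

\begin{thm}\label{inner}
For $\bn$ $a$-aperiodic and $\bt$ of total size $l$ we have
\[
\fF A_{\bn+\bp(\bt)}=\IC(Y_{l,\bn^\sharp},L_{\bt^t}).
\]
\end{thm}

In particular, the character sheaves with nilpotent support are the $B_\bn$ with $\bn$ $a$-aperiodic, as conjectured in \cite[\S4.3]{X}.

Suppose that $m=2$, so that $\fg_1=\fg_{-1}$. Then $e\le2$, and for $e=2$ the operators $\tilde f^+_j$ and $\tilde f^-_j$ agree in terms of lengths and socles. Thus $\cO^-_{\bn^\sharp}=\cO^+_\bn$. So the matching of parameters in \cite[\S6.3]{VX} is indeed the Fourier transform, up to the labelling of the partitions.

\subsection{The split pair}
Let $Y_k\subset\fp$ consist of the elements with $k$ Jordan blocks of size two and $n-2k$ of size one, all with different eigenvalues. For $y\in Y_k$ let $W(y)$ be the span of the eigenvectors in the blocks of size two. It is the only $y$-stable isotropic subspace of dimension $k$. The eigenvalues of $y$ on $W(y)$, and the operator induced on $W(y)^\perp/W(y)$, define a surjection
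\[
\pi_1^{O_n}(Y_k)\to S_k\times\pi_1^{O_{n-2k}}(\fp_{n-2k}^{rs});
\]
compare \cite[\S3]{CVX}. By pull-back we obtain pairwise non-isomorphic irreducible local systems $L_\gamma\boxtimes D_{\alpha,\beta}$ on $Y_k$, where $|\gamma|=k$.

The map $(\alpha,\beta,\gamma)\mapsto(\lambda,\ve)$ of \eqref{rule} is a bijection. To invert it, look at the $\lambda_r-\lambda_{r+1}$ columns of length $r$.
\begin{itemize}
\item If their number is odd, one of them goes to $\alpha$ if $\ve_r\ve_{r+1}=(-1)^{n-r}$, and to $\beta$ otherwise.
\item If their number is even and $\ve_r\ne\ve_{r+1}$, one goes to $\alpha$ and one to $\beta$.
\item The remaining ones are paired off, and each pair gives a part $r$ of $\gamma$.
\end{itemize}

\begin{thm}\label{split}
For the group $O_n$ we have $\fF\IC(\cO_\lambda,\cE_\ve)=\IC(Y_{|\gamma|},L_\gamma\boxtimes D_{\alpha,\beta})$.
\end{thm}

\begin{corollary}
The sheaf $\fF\IC(\cO_\lambda,\cE_\ve)$ has full support if and only if $\lambda_r-\lambda_{r+1}\le2$ for all $r$, and $\ve_r\ne\ve_{r+1}$ whenever $\lambda_r-\lambda_{r+1}=2$.
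\end{corollary}

We now pass to $SO_n$. If $\alpha\ne\beta$, then $\lambda$ has an odd part, and both sides of Theorem~\ref{split} stay simple. The triples $(\alpha,\beta,\gamma)$ and $(\beta,\alpha,\gamma)$ then give the same sheaf. If $\alpha=\beta$, all parts of $\lambda$ are even and both sides split in two. We label the summands as follows.

Let $n=2r$ and let $e_1,\dots,e_n$ be the standard basis. Define $g\in SO_n$ by $ge_i=e_{n+1-i}$ and $ge_{n+1-i}=-e_i$ for $i\le r$. A Lagrangian subspace has type I if it lies in the family of the $\bi$-eigenspace of $g$, and type II otherwise. For $x\in\cO_\lambda$ let $\Lambda(x)=\sum_jx^j\ker x^{2j}$, the sum of the bottom halves of the Jordan blocks. Let $\cO_\lambda^\omega$ be the $SO_n$-orbit on which $\Lambda(x)$ has type $\omega$.

Choose $y^0$ with $gy^0g^{-1}=-y^0$. Let $\Delta\in\pi_1^{SO_n}(\fp^{rs})$ act by transport along $\exp(-\bi\theta)y^0$, $0\le\theta\le\pi$, followed by $g^{-1}$. For a module $\cM$, let $\cM_{[r]}$ be the eigenspace of $I\cap SO_n$ for the product of the last $r$ diagonal entries. It is stable under $\Delta$. For $|\alpha|=r>0$ we shall see that the two summands of $D_{\alpha,\alpha}$ can be named so that
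\begin{equation}\label{label}
\tr\bigl(\Delta\mid(D^{\rm I}_{\alpha,\alpha})_{[r]}\bigr)=-\tr\bigl(\Delta\mid(D^{\rm II}_{\alpha,\alpha})_{[r]}\bigr)=(-1)^{\sum_j\binom{\alpha_j}2+\sum_j\alpha_{2j}}\dim D^\alpha .
\end{equation}
To define $L_\gamma\boxtimes D^\omega_{\alpha,\alpha}$ on $Y_k$, we give a Lagrangian in $W(y)^\perp/W(y)$ the type of its preimage. For $\alpha=\emptyset$ the symbol means $L_\gamma$ on the component where $W(y)$ has type $\omega$.

\begin{thm}\label{halves}
If $\alpha=\beta$, then $\fF\IC(\cO^\omega_\lambda,\cE_\ve)=\IC(Y_{|\gamma|},L_\gamma\boxtimes D^\omega_{\alpha,\alpha})$ for $\omega={\rm I},{\rm II}$.
\end{thm}

\section{Proof of Theorem~\ref{inner}}\label{proof-inner}

\subsection{Induction and restriction on the strata}
Let $C_1=\IC(Y_{l_1,\bn},L_1)$ and $C_j=\IC(Y_{l_j,\emptyset},L_j)$, $2\le j\le r$, be simple. Put $l=\sum l_j$.

\begin{lemma}\label{glue}
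\begin{enumerate}
\item If $L$ is a composition factor of $p_*(L_1\boxtimes\dots\boxtimes L_r)$, then $\IC(Y_{l,\bn},L)$ occurs in $C_1*\dots*C_r$.
\item Let $r=2$, let $C$ be simple, and suppose that $C_1\boxtimes C_2$ occurs in $\Res C$. Then $Y_{l,\bn}\subset\operatorname{Supp}C$. If moreover $C=\IC(Y_{l,\bn},L)$, then $L_1\boxtimes L_2$ is a composition factor of $p^*L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For coprime $f',f''$, the natural isomorphism $M((f'f'')^b)\to M(f'^b)\oplus M(f''^b)$ has determinant $\pm R^{mb^2}$, where $R$ is the resultant of $f'$ and $f''$. Since $a\mid mb$, our identifications of local systems are compatible with direct sums.

(1) The induced complex is the direct image of a sheaf with irreducible support. At a generic point of this support the subquotients have disjoint spectra. So the image of the support is $\overline{Y}_{l,\bn}$. Let $y\in Y_{l,\bn}$ lie over $f$, and take a flag over $y$ in the support. The characteristic polynomials of its subquotients give a factorization $f=f_1\cdots f_r$, and the flag consists of the corresponding sums of generalized eigenspaces. Thus the restriction of the induced complex to $Y_{l,\bn}$ is a shift of $p_*(L_1\boxtimes\dots\boxtimes L_r)$.

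(2) If $(y',y'')$ is in the support of $\Res C$, then some extension of the two modules lies in $\operatorname{Supp}C$. As this set is closed and invariant, it contains $y'\oplus y''$. This gives the first assertion.

Let $\Omega$ be the open set where $y''$ is invertible and has no eigenvalue in common with $y'$. There the unipotent radical acts simply transitively on the space of extensions. So on $\Omega$ the complex $\Res C$ is a shift of the pull-back of $C$ along $(y',y'')\mapsto y'\oplus y''$. The preimage of $Y_{l,\bn}$ in $\Omega$ is $\Omega\cap(Y_{l_1,\bn}\times Y_{l_2,\emptyset})$. This set is therefore open in the support of $\Res C$, and the restriction of $\Res C$ to it is a shift of $p^*L$.
\end{proof}

\subsection{A single column}
Put $\bp_{c,k}=\iota_c\bp(1^k)$. Its dimension vector is $(bk,\dots,bk)$.

\begin{prop}\label{column}
We have $\fF A_{\bp_{c,k}}=\IC(Y_{k,\emptyset},\cR_c)$.
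\end{prop}
\begin{proof}
Let $C=\fF A_{\bp_{c,k}}$. The multisegment $\bp(1^k)$ labels a zero orbit, and the transform of its characteristic function is the constant $1$. By Proposition~\ref{compare}, $\chi_C=\pm1$ at each $M(f^b)$, where $f$ is any monic polynomial of degree $k$ with $f(0)\ne0$.

The modules $M(F)$, with $\deg F=bk$ and $F(0)\ne0$, form a transversal section to the orbits in the open set where $y^m|_{V_0}$ is invertible and regular. Stabilizers are connected, so the restriction of $C$ to this section is a simple perverse sheaf up to shift. Only the $F=f^b$ are admissible. We thus obtain a simple perverse sheaf on the space $\bC^*\times\bC^{k-1}$ of polynomials $f$, with Euler characteristic $\pm1$ at every point. It has generic rank one. It has no monodromy around any divisor, since otherwise its stalk would vanish generically on that divisor. So it is a shift of the pull-back of some $\cK_{\eta_k}$ under $f\mapsto f(0)$, and $C$ is the corresponding IC sheaf on $Y_{k,\emptyset}$.

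Apply Lemmas~\ref{restr} and~\ref{glue}(2) to $\bp_{c,k}=\bp_{c,k-1}+\bp_{c,1}$, and let the root of the linear factor run around $0$. This gives $\eta_k=\eta_1$.

To compute $\eta_1$, let $t\in\bC^*$ multiply the component $V_{-1}\to V_0$ of $x$ by $t^{-1}$, and the component $V_0\to V_{-1}$ of $y$ by $t$. The pairing is invariant, so $\fF$ preserves the monodromy along this action. The segments of $\bp_{c,1}$ start at $c+di$, $0\le i<e$. For $x\in\cO^+_{\bp_{c,1}}$, the point $t\cdot x$ is the conjugate of $x$ by the map $v_j\mapsto t^{-\lfloor j/m\rfloor}v_j$. Its determinant is $t^{-w}$, where
\[
w=\sum_{j=0}^{a-1}\sum_{i=0}^{e-1}\Bigl\lfloor\frac{c+di+j}m\Bigr\rfloor=\sum_{j=0}^{a-1}\Bigl\lfloor\frac{c+j}d\Bigr\rfloor=bc+d\binom b2.
\]
On the other side, $t\cdot J(1,b)$ is the conjugate of $J(t,b)$ by the map $y^j\mapsto t^{\lfloor j/m\rfloor}y^j$, of determinant $t^{m\binom b2}$. Hence $\xi^{-w}=\xi^{m\binom b2}\eta_1$. Now $(d+m)\binom b2=a(e+1)(b-1)/2$ is divisible by $a$, because $b$ and $e$ are not both even. So $\eta_1=\xi^{-bc}$.
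\end{proof}

\subsection{The list of character sheaves}\label{list}
Suppose first that $e\ge2$, that is, $m\nmid a$. Then $[i,i+a-1]$ is the only admissible module with its dimension vector, so $\fF A_{[i,i+a-1]}=B_{[i,i+a-1]}$. For $a$-aperiodic $\bn$ put
\[
\varphi^\pm_\bn=\prod_c\iota_c\bigl(\chi_{\IC(\cO^\pm_{\bn^c})}\bigr).
\]
By Theorem~\ref{known} and Proposition~\ref{compare}:
\begin{enumerate}
\item[(a)] $\varphi^\pm_\bn=\pm1_\bn+\text{lower terms}$;
\item[(b)] $\varphi^\pm_\bn$ is a linear combination of products of the functions $1_{[i,i+a-1]}$;
\item[(c)] the transform of $\varphi^+_\bn$ is $\pm\varphi^-_{\bn^\sharp}$.
\end{enumerate}
By (a) and (b), $B_\bn$ occurs in a product of the $B_{[i,i+a-1]}$. Hence it is a character sheaf.

Now let $e$ be arbitrary. By Proposition~\ref{column} and Lemma~\ref{glue}(1), the sheaf $\IC(Y_{l,\bn},L_{\bt})$ occurs in the product of $B_\bn$ and the character sheaves $\IC(Y_{\tau^c_j,\emptyset},\cR_c)$. So it is a character sheaf. These sheaves, for $\bn$ $a$-aperiodic, are pairwise non-isomorphic. Their number equals that of the admissible multisegments $\bn+\bp(\bt)$ with the dimension vector of $V$. Therefore they are all the $\xi$-equivariant character sheaves.

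\subsection{The aperiodic case}
Let $\bn\neq\emptyset$ be $a$-aperiodic. By (a) we can write $\varphi^+_\bn=\sum_{\bm\le\bn}r_\bm\chi_{A_\bm}$. If $r_\bm\ne0$, then by (b) the sheaf $A_\bm$ occurs in a product of the $A_{[i,i+a-1]}$, so $\fF A_\bm$ has nilpotent support. By \S\ref{list}, applied to the reversed grading, such an $\bm$ is $a$-aperiodic.

Apply the transform to this expansion. By (c) and (a) we get $B_{\bn^\sharp}=\fF A_\bm$ for some $a$-aperiodic $\bm\le\bn$. The map $\bn\mapsto\bm$ is injective, so \eqref{principle} gives
\begin{equation}\label{ap}
\fF A_\bn=B_{\bn^\sharp}.
\end{equation}

\subsection{The periodic case}
Let $\mu^c=(\tau^c)^t$. The $j$-th layer of $\bp(\bt)$ is $\sum_c\bp_{c,\mu^c_j}$. Let $\Pi$ be the product of the sheaves $A_{\bp_{c,\mu^c_j}}$, ordered by increasing $j$. By Lemma~\ref{layers} and Proposition~\ref{compare}, only sheaves $A_\bm$ with $\bm\le\bp(\bt)$ occur in $\Pi$. By Proposition~\ref{column} and Lemma~\ref{glue}(1), the sheaf $\IC(Y_{l,\emptyset},L_{\bt^t})$ occurs in $\fF\Pi$. So it equals $\fF A_\bm$ for some $\bm\le\bp(\bt)$.

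We claim that this $\bm$ has no aperiodic part. By Lemma~\ref{layers}, $\fF A_\bm$ occurs in the product of the $\fF A_{\bm_j}$ over the layers of $\bm$. Its support contains invertible elements, so each layer has a constant dimension vector. For a layer $\sum k_i[i,i+a-1]$, the dimensions in degrees $i$ and $i-1$ differ by $k_i-k_{i-a}$. Hence each layer is invariant under translation by $a\bZ+m\bZ=d\bZ$, and so is $\bm$. This proves the claim. Applying \eqref{principle} to the set of all $\bp(\bt)$ we get
\begin{equation}\label{per}
\fF A_{\bp(\bt)}=\IC(Y_{l,\emptyset},L_{\bt^t}).
\end{equation}

\subsection{The general case}
Let $\bm=\bn+\bp(\bt)$. By \S\ref{list} we may write $\fF A_\bm=\IC(Y_{l',\bn'},L_{\bt'})$. By Lemma~\ref{restr}, \eqref{ap} and \eqref{per}, the sheaf $B_{\bn^\sharp}\boxtimes\IC(Y_{l,\emptyset},L_{\bt^t})$ occurs in $\Res\fF A_\bm$. So Lemma~\ref{glue}(2) gives $Y_{l,\bn^\sharp}\subset\overline{Y}_{l',\bn'}$.

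The maps $\bm\mapsto(\bn^\sharp,\bt^t)$ and $\bm\mapsto(\bn',\bt')$ are bijections onto the same finite set. Summing the dimensions of the strata over all $\bm$, we see that $\dim Y_{l,\bn^\sharp}=\dim Y_{l',\bn'}$ for each $\bm$. Hence the two strata coincide. The second assertion of Lemma~\ref{glue}(2) now gives $\bt'=\bt^t$. This proves Theorem~\ref{inner}.

\section{Proof of Theorems~\ref{split} and~\ref{halves}}\label{proof-split}

\subsection{The group $O_n$}\label{On}
Fix $(\alpha,\beta,\gamma)$ and put $k=|\gamma|$. Consider isotropic flags $W_1\subset\dots\subset W_q=W$ with $\dim W_j/W_{j-1}=\gamma_j$. The Levi factor attached to such a flag is the group $\prod GL_{\gamma_j}\times O_{n-2k}$, acting on $\prod\mathfrak{gl}_{\gamma_j}\times\fp_{n-2k}$. Let $\Pi$ be induced from the product of the skyscraper sheaves at $0\in\mathfrak{gl}_{\gamma_j}$ and the sheaf $P$ of Proposition~\ref{P} for $O_{n-2k}$.

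Suppose that $(x,W_\bullet)$ contributes to $\Pi$. Then $x$ lowers a flag of type $\mu$ in $W^\perp/W$. Together with the $W_j$ and the $W_j^\perp$, this gives a flag of type $(\gamma_1,\dots,\gamma_q,\mu,\gamma_q,\dots,\gamma_1)$ lowered by $x$. By Lemma~\ref{flag}, $\Pi$ is supported on orbits $\le\cO_\lambda$.

For $x\in\cO_\lambda$ there is only one such flag. Its description in Lemma~\ref{flag} shows that the first $q$ terms are isotropic and are the orthogonals of the last ones. The space $W^\perp/W$ is the orthogonal sum of blocks of sizes $\lambda_i-2\gamma^t_i=(\alpha\cup\beta)^t_i$, and $\kappa_i$ induces on it the element of the same name. As $n-2k\equiv n$ modulo $2$, Proposition~\ref{P}(1) shows that $\Pi|_{\cO_\lambda}$ is a shift of $\cE_\ve$. Thus only pairs $\le(\cO_\lambda,\cE_\ve)$ occur in $\Pi$.

The complex $\fF\Pi$ is induced from the product of the constant sheaves on the $\mathfrak{gl}_{\gamma_j}$ and $\fF P$. It is supported on the set of elements which have a stable isotropic subspace of dimension $k$. In this set $Y_k$ is open, being the locus of regular elements with $n-k$ distinct eigenvalues. Over $y\in Y_k$ we must have $W=W(y)$, and the flags in $W$ are given by distributing its eigenlines. So the restriction of $\fF\Pi$ to $Y_k$ is a shift of
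\[
\bC\bigl[S_k/\textstyle\prod S_{\gamma_j}\bigr]\boxtimes\Phi(P).
\]
By Proposition~\ref{P}(2), $\IC(Y_k,L_\gamma\boxtimes D_{\alpha,\beta})$ occurs in $\fF\Pi$. It is therefore the transform of the sheaf attached to a pair $\le(\cO_\lambda,\cE_\ve)$. Different triples give different sheaves, and \eqref{rule} is a bijection. So Theorem~\ref{split} follows from \eqref{principle}.

\subsection{The two summands}
Suppose first that $\gamma=\emptyset$, $\alpha=\beta$ and $n=2r$. Write $A^\omega=\IC(\cO^\omega_\lambda,\cE_\ve)$. We show that the modules $\Phi(A^\omega)$ have the traces given in \eqref{label}.

In Section~\ref{nearby} take $\mu=(\alpha_1,\alpha_2,\dots,\alpha_2,\alpha_1)$, and choose $s$ with $gsg^{-1}=-s$. Let $\Gamma=SO_n\times\{\pm1\}\times\mathbb R$ act on $\fp$ by $(k,\epsilon,\theta)x=\epsilon\exp(\bi\theta)kxk^{-1}$, and on the dual space contragrediently. The element $\hat g=(g,-1,0)$ fixes $s$ and $y^0$. Conjugation by $g$ multiplies $\rho$ by $\det$, so $\rho$ extends to a character of the stabilizer of $s$ in $SO_n\times\{\pm1\}$. Fix an extension. As $P$ is monodromic, $P$ and $\fF P$ become $\Gamma$-equivariant.

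The group $\{\pm1\}$ preserves the isomorphism class of each orbital complex. So the $\Gamma$-equivariant composition factors of $P$ are simple as $SO_n$-equivariant sheaves. Each $A^\omega$ occurs once. The central element $J=(1,-1,\pi)$ acts trivially on $\fp$, and hence acts on $A^\omega$ and on $\fF A^\omega$ by the same scalar $j_\omega$.

\emph{The scalar $j_\omega$.} Let $x\in\cO_\lambda^\omega$, and let $h\in\mathfrak{so}_n$ be the semisimple element of a normal $\mathfrak{sl}_2$-triple, with $[h,x]=2x$. Put $g_x=\exp(\pi\bi h/2)$, so that $g_x^2=-1$. The connected group of elements $(\exp(-\bi\theta h/2),1,\theta)$ fixes $x$. Hence $J$ acts on $P_x$ in the same way as $(g_x,-1,0)$. As in the proof of Proposition~\ref{P}(1), this element of finite order fixes a point $x_c\in cX$ of the Milnor fibre, and $j_\omega$ is its eigenvalue on $\cL_{x_c}$.

Since $g_x$ interchanges opposite eigenspaces of $x_c$, the pair $(g_x,x_c/c)$ is $O_n$-conjugate to $(g,s)$. So it is $SO_n$-conjugate to $(g,s)$ or to $(t_1gt_1,s)=(gt_1t_n,s)$. We have $\rho(t_1t_n)=-1$. Therefore $j_\omega=\pm\rho(\hat g)$, with the sign $+$ exactly when the $\bi$-eigenspace of $g_x$ has type I.

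This eigenspace is the sum of the weight spaces of $h$ of weight $\equiv1$ modulo $4$, whereas $\Lambda(x)$ is the sum of those of positive weight. The codimension of their intersection in $\Lambda(x)$ is $\sum_i\lfloor\lambda_i/4\rfloor=\sum_j\alpha_{2j}$. Hence
\begin{equation}\label{j}
j_{\rm I}=-j_{\rm II}=(-1)^{\sum_j\alpha_{2j}}\rho(\hat g).
\end{equation}

\emph{The action of $\hat g$.} On the stalk at $y^0$ we have $\Delta=\hat g^{-1}J$. The element $\hat g$ acts on the thimble $v$ by $z=\rho(\hat g)\det(\hat g|T_sX)$. On $T_sX=\mathfrak{so}_n/\bigoplus\mathfrak{so}_{\mu_j}$ it acts as $\operatorname{Ad}g$. This has determinant $1$ on $\mathfrak{so}_n$, and it is an involution interchanging two copies of $\bigoplus\mathfrak{so}_{\alpha_j}$. Thus
\begin{equation}\label{z}
z=(-1)^{\sum_j\binom{\alpha_j}2}\rho(\hat g).
\end{equation}

The $T_i$, $i\ne r$, lie in $\pi_1^{SO_n}$ and define an action of $R=\cH_r\otimes\cH_r$ on $\Phi(P)_{[r]}$. By the proof of Lemma~\ref{hecke}, $\hat g$ takes the meridian $T_i$ to $T_{n-i}$ or to $T_{n-i}t_{n-i}t_{n-i+1}$. These act in the same way on $\Phi(P)_{[r]}$. Identify the two factors of $R$ by $T_i\mapsto T_{n-i}$. By Proposition~\ref{P}(2) we have $Rv\cong M^\alpha\boxtimes M^\alpha$, and $\hat g$ acts on it as $z$ times the exchange of the factors. So $Rv$ has a $\hat g$-stable subquotient $D^\alpha\boxtimes D^\alpha$, on which $\hat g^{-1}$ has trace $z^{-1}\dim D^\alpha$.

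By Theorem~\ref{split}, among the composition factors $A$ of $P$, only $A^{\rm I}$ and $A^{\rm II}$ have $D^\alpha\boxtimes D^\alpha$ in $\Phi(A)_{[r]}$. For these two it is the whole of $\Phi(A)_{[r]}$. Hence, for at least one $\omega$,
\[
\tr\bigl(\Delta\mid\Phi(A^\omega)_{[r]}\bigr)=j_\omega z^{-1}\dim D^\alpha.
\]
Conjugation by $t_1$ interchanges $A^{\rm I}$ and $A^{\rm II}$ and multiplies $\Delta$ by $t_1t_n$, which acts as $-1$ on these eigenspaces. So the formula holds for both $\omega$. With \eqref{j} and \eqref{z} it gives \eqref{label}, and the theorem for $\gamma=\emptyset$.

For general $\gamma$, repeat the induction of \S\ref{On} for $SO_n$, with $A^\omega$ in place of $P$. If $\alpha=\emptyset$, use instead the flags with $W$ of type $\omega$. For $x\in\cO_\lambda$ and its unique flag, $\Lambda(x)$ is the preimage of the corresponding Lagrangian in $W^\perp/W$. So the induced complex vanishes on the component of $\cO_\lambda$ other than $\cO_\lambda^\omega$, and it is supported on Jordan types at most $\lambda$. The sheaf $\IC(Y_k,L_\gamma\boxtimes D^\omega_{\alpha,\alpha})$ occurs in its transform. By Theorem~\ref{split} this sheaf comes from one of the two components of $\cO_\lambda$, hence from $\cO^\omega_\lambda$. This proves Theorem~\ref{halves}.

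\appendix
\section{The Morse group of the nearby cycle sheaf}\label{morse}

We keep the notation of Section~\ref{nearby}. The description below follows \cite{G1,GVX}; we include the argument because $X$ need not be regular and $\cL$ need not be constant.

Let $\|x\|^2=\tr(x\bar x)$ and $N=\dim X$. Let $Z\subset\fa^{rs}$ be a compact $S_n$-stable set, large enough to carry the fundamental group and the paths used above. Choose $\delta>0$ such that all points of $\fp$ within distance $2\delta$ of $Z$ are regular semisimple. For $y\in Z$ put
\[
Q_y=\{x\in\fp\mid\|x\|\le1,\ |\langle x,y\rangle|\le\delta\},\qquad E_y=Q_y\cap cX.
\]
Write $Q_y^z$ and $E_y^z$ for the subsets where $\langle x,y\rangle=z$.

\begin{lemma}\label{A}
For small $c>0$ and all $y\in Z$, the function $\langle\cdot,y\rangle$ makes $E_y$ a proper Lefschetz fibration over the disc $|z|\le\delta$. It is submersive on the boundary $\|x\|=1$, and its critical points are the $c\,ws$, $w\in S_n/S_\mu$. Moreover
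\[
\Phi(P)_y\cong H_N(E_y,E_y^\delta;\cL)
\]
as local systems on $Z$, compatibly with $I\rtimes S_n$ and with the element $\hat g$ of Section~\ref{proof-split}.
\end{lemma}
\begin{proof}
The conormal space at $x$ to the orbit of $x$ is its centralizer in $\fp$. So the critical points of $y$ on any orbit lie in $\fa$. There are none on the non-zero nilpotent orbits, and on $cX$ they are the $c\,ws$. At such a point $x$ the Hessian is diagonal in the standard basis of $T_xX=\mathfrak{so}_n/\mathfrak{so}_n^x$. Its entries are non-zero multiples of the $(x_i-x_j)(y_i-y_j)$ with $x_i\ne x_j$, so it is non-degenerate.

Let $x\in Q_y$ be nilpotent, with $\|x\|=1$. We claim that $(\langle\cdot,y\rangle,\|\cdot\|)$ is a submersion from the orbit of $x$ to $\bC\times\mathbb R$ at $x$. Otherwise $x$ commutes with $k_1y+k_2\bar x$ for some $(k_1,k_2)\ne0$. A nilpotent matrix is orthogonal to its centralizer, so $k_1\langle x,y\rangle+k_2=0$. Then $x$ commutes with $y-\langle x,y\rangle\bar x$. This element is regular semisimple, which is a contradiction. The claim is an open condition on $(x,y)$, so by compactness it holds on $cX$ for small $c$. This proves the first assertions.

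The stalk of $\fF P$ at $y$ is, up to shift, the stalk at $0$ of the vanishing cycles of $P$ along $y$; see \cite{KS}. By the claim and conicity it is the cohomology of the pair $(Q_y,Q_y^{-\delta})$ with coefficients in $P$. By the definition of nearby cycles, this is the limit of the cohomology groups of the intersections of slightly larger pairs with $cX$, as $c\to0$. The transversality just proved shows that these intersections are all isotopic, uniformly in $y\in Z$. Thus $\Phi(P)_y=H^N(E_y,E_y^{-\delta};\cL)$.

The boundary $\|x\|=1$ of $E_y$ is a trivial bundle over the disc. So Poincar\'e--Lefschetz duality identifies this group with $H_N(E_y,E_y^\delta;\cL)$. All these identifications are natural in $y$. They commute with the stated symmetries, which are complex linear and preserve the norm and the pairing.
\end{proof}

\end{document}
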